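# MEAN VALUES OF $f'/f$ AND THE BEST CONSTANT IN FUCHS'S INEQUALITY

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f$ be a transcendental meromorphic function in the plane, with spherical derivative $f^{\#}=|f'|/(1+|f|^2)$. Its growth is measured by the area function and the Ahlfors–Shimizu characteristic,
$$
A(r)=\frac1\pi\int_{|z|<r}f^{\#}(z)^2\,d^2z,\qquad T(r)=\int_0^rA(t)\,\frac{dt}t ,
$$
and its lower order is $\lambda=\liminf_{r\to\infty}\log T(r)/\log r$. Nevanlinna's lemma on the logarithmic derivative controls the mean of $\log^+|f'/f|$ on circles. The mean value
$$
I(r)=\frac1{2\pi}\int_0^{2\pi}\left|\frac{zf'(z)}{f(z)}\right|d\theta,\qquad z=re^{i\theta},
$$
is harder to estimate, and it is infinite whenever the circle meets a zero or a pole. In his work on the square roots of the deficiencies, Fuchs [F] proved that if $\lambda$ is finite, then
$$
\liminf_{r\to\infty}\frac{I(r)}{T(r)}\le C(\lambda), \tag{1.0}
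$$
with $C(\lambda)=O(\lambda\log\lambda)$ for large $\lambda$. Petrenko removed the logarithm, so that one may take $C(\lambda)=K\lambda$ for $\lambda\ge1$, with an absolute constant $K$; see [GO, Chapter 5]. The function $e^{z^n}$ shows that $K\ge\pi$. As far as we know, the best value of $K$ has not been determined. We show that it is $\pi$, and we give a form of the inequality which needs no assumption on the growth of $f$.

**Theorem 1.** *Let $f$ be a transcendental meromorphic function of lower order $\lambda$, where $0\le\lambda\le\infty$. Then*
$$
\liminf_{r\to\infty}\frac{I(r)}{T(r)}\le\pi\lambda
\qquad\text{and}\qquad
\liminf_{r\to\infty}\frac{I(r)}{A(r)}\le\pi .
$$
*Both are equalities for $f(z)=e^{z^n}$, $n=1,2,\dots$*

The constant does not increase when any number of values are considered at once. Fix distinct complex numbers $a_1,\dots,a_q$, and for $|\omega|=1$ put
$$
J(r)=\frac1{2\pi}\int_0^{2\pi}\max_j\left|\frac{zf'(z)}{f(z)-a_j}\right|d\theta,\qquad
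J_\omega(r)=\frac1{2\pi}\int_0^{2\pi}\max_j\left|\operatorname{Re}\frac{\omega zf'(z)}{f(z)-a_j}\right|d\theta .
$$

**Theorem 2.** *For $f$ as in Theorem 1,*
$$
\liminf_{r\to\infty}\frac{J(r)}{T(r)}\le\pi\lambda,\qquad
\liminf_{r\to\infty}\frac{J(r)}{A(r)}\le\pi ,
$$
*and for each $\omega$,*
$$
\liminf_{r\to\infty}\frac{J_\omega(r)}{T(r)}\le2\lambda,\qquad
\liminf_{r\to\infty}\frac{J_\omega(r)}{A(r)}\le2 .
$$

The inequalities of Theorem 1 are the case $q=1$, $a_1=0$. We obtain the mean value of the logarithmic derivative as the slope, at the diagonal, of a two-point correlation function. When the two points move as mirror images of one another, this function satisfies a differential inequality, and the maximum principle bounds its slope.

Section 2 introduces the potential-theoretic setting and states the classical facts we use. Section 3 gives the extremal functions and compares the theorems with earlier sharp results. The proofs occupy Section 4, and Section 5 records what they leave open.

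## 2. Admissible systems

We write $z=x+iy$ and $d^2z=dx\,dy$. The Laplacian is taken in the sense of distributions, and $\partial_\omega$ is the derivative in the direction $\omega$. Put $a_0=\infty$, and let
$$
[w,a]=\frac{|w-a|}{\sqrt{(1+|w|^2)(1+|a|^2)}},\qquad [w,\infty]=\frac1{\sqrt{1+|w|^2}}
$$
be the chordal distance. To a nonconstant meromorphic function $F$ in a domain $\Omega$ we attach
$$
u_j=\log\frac1{[F,a_j]}\quad(0\le j\le q),\qquad U=\sum_{j=0}^qu_j,\qquad d\mu=2(F^{\#})^2\,d^2z. \tag{2.0}
$$
Then $u_j\ge0$ and $\Delta u_j=\mu-2\pi n_j$, where $n_j$ is the measure counting the $a_j$-points of $F$ with multiplicity. Also $\min(u_i,u_j)\le\log(2/[a_i,a_j])$ for $i\ne j$, and
$$
\partial_\omega(u_0-u_j)=\operatorname{Re}\frac{\omega F'}{F-a_j}\qquad(1\le j\le q). \tag{2.1}
$$

We shall use normalized limits of these functions, a method due to Anderson and Baernstein [AB] and developed in this form by Eremenko and Sodin [ES]. Let $u_0,\dots,u_q$ be locally integrable in $\Omega$, with sum $U$, and let $\mu$ be a positive, locally finite measure. We call $(u_j;\mu)$ an *admissible system* if

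**AS1.** $u_j\ge0$, and $\min(u_i,u_j)=0$ almost everywhere for $i\ne j$;

**AS2.** $\Delta u_j\le\mu$ for each $j$;

**AS3.** $\Delta U\le2\mu$.

These conditions are preserved by conformal and anticonformal changes of variable. We need three classical facts.

**(a)** If $u\ge0$ and $\Delta u\le\mu$ in the disc $D(w,1)$, then $u\in W^{1,1}_{\rm loc}$ and
$$
\int_{D(w,1/2)}|\nabla u|\,d^2z\le C\left(\int_{D(w,1)}u\,d^2z+\mu(D(w,1))\right), \tag{2.2}
$$
with $C$ absolute. A sequence of such functions in a domain, for which the masses of $u$ and $\mu$ are locally bounded, has a subsequence converging in $W^{1,1}_{\rm loc}$.

Indeed, testing against a cutoff function bounds the local mass of the positive measure $\mu-\Delta u$. So on smaller discs $u$ is the logarithmic potential of a signed measure of controlled variation, plus a harmonic function of controlled $L^1$ norm. Both statements follow because $\log|z|\in W^{1,1}_{\rm loc}$.

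**(b)** Ahlfors's second fundamental theorem [H, Chapter 5] says that, in the notation (2.0), every disc $D$ with $\overline D\subset\Omega$ satisfies
$$
\sum_{j=0}^qn_j(D)\ge(q-1)\frac{\mu(D)}{2\pi}-h\int_{\partial D}F^{\#}\,|dz| ,
$$
where $h$ depends only on the $a_j$. For $q=1$ this is trivial.

**(c)** If $v$ is subharmonic near $z_0$ and $v(z_0)>c$, then $v\ge c$ on some arbitrarily small circles centered at $z_0$. This is the Lebesgue–Beurling theorem on thin sets [R, §5.4], applied to the open set $\{v<c\}$.

Now let $F_n$ be nonconstant meromorphic functions in $\Omega$, with data $u_{j,n},U_n,\mu_n$ as in (2.0). Suppose that $N_n\to\infty$, and that $U_n/N_n$ and $\mu_n/N_n$ have locally bounded mass. Then along a subsequence,
$$
\frac{u_{j,n}}{N_n}\to u_j\ \text{ in }W^{1,1}_{\rm loc},\qquad
\frac{\mu_n}{N_n}\to\mu\ \text{ weakly},\qquad
(u_j;\mu)\text{ is admissible.} \tag{2.3}
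$$
The convergence follows from (a), and AS1 and AS2 are immediate. To check AS3, write (b) as
$$
(\Delta U_n-2\mu_n)(D)\le2\pi h\int_{\partial D}F_n^{\#}\,|dz|.
$$
Let $\phi\in C_c^\infty(\Omega)$ be a nonnegative, nonincreasing function of $|z-z_0|$. Integration over the radius of $D$, followed by the Cauchy–Schwarz inequality, gives
$$
\langle\Delta U_n-2\mu_n,\phi\rangle\le2\pi h\int|\nabla\phi|\,F_n^{\#}\,d^2z=O(N_n^{1/2}).
$$
Hence $\langle\Delta U-2\mu,\phi\rangle\le0$. Such functions $\phi$ provide an approximate identity, so AS3 holds.

## 3. Extremal functions and related inequalities

For $f(z)=e^{z^n}$ we have $I(r)=nr^n$, $T(r)\sim r^n/\pi$ and $A(r)\sim nr^n/\pi$. With $q=1$ and $a_1=0$ we also have $J_\omega(r)=2nr^n/\pi$. So every inequality in Theorems 1 and 2 is attained.

If $\lambda>1$ is not an integer, let $f$ be the Lindelöf canonical product with zeros $-k^{1/\lambda}$, $k\ge1$. Its classical asymptotics [GO, Chapter 2] give $\log f(z)\sim\pi z^\lambda/\sin\pi\lambda$ in closed subsectors of $|\arg z|<\pi$, and
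$$
T(r)\le(1+o(1))\frac{\lfloor\lambda\rfloor+1}{\lambda|\sin\pi\lambda|}\,r^\lambda .
$$
Differentiating the first relation, we find $\liminf I(r)/T(r)\ge\pi\lambda^2/(\lfloor\lambda\rfloor+1)$. The least possible $C(\lambda)$ in (1.0) therefore satisfies
$$
\pi(\lambda-1)<C(\lambda)\le\pi\lambda\qquad(\lambda\ge1), \tag{3.0}
$$
with equality on the right at every integer.

Theorem 2 is also exact at half-integer orders. Let $f$ be a quotient of independent solutions of $w''=z^{n-2}w$, $n\ge2$, chosen so that its asymptotic values are finite, and take these as the $a_j$. Apart from $n$ rays, the plane consists of sectors in each of which $\log(f-a_j)\sim\pm\frac4nz^{n/2}$ for some $j$; see [Hi]. Thus $J(r)\ge(2+o(1))r^{n/2}$, while $T(r)\sim\frac4{\pi n}r^{n/2}$. This gives $\liminf J(r)/T(r)=\pi\lambda$ with $\lambda=n/2$.

The closest earlier sharp results concern the size of $f$ rather than its logarithmic derivative. Write $M(r,f)$ for the maximum of $|f|$ on $|z|=r$. Petrenko [P] proved Paley's inequality $\liminf\log^+M(r,f)/T(r)\le\pi\lambda$ for meromorphic functions with $\lambda\ge\frac12$. Bergweiler and Bock [BB] proved $\liminf\log M(r,f)/A(r)\le\pi$ for functions of infinite order. Versions for several values are due to Marchenko and Shcherba [MS] and to Eremenko [E].

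For $q=1$ and $a_1=0$, the numbers $2\pi J_1(r)$ and $2\pi J_i(r)$ are the total variations of $\arg f$ and $\log|f|$ on the circle. Townsend [To] compared these with $T(r)$. Theorem 2 gives the exact upper bound $4\pi$ for the lower limit of either variation divided by $A(r)$.

## 4. Proof of Theorems 1 and 2

For $X>1$ and a function $g$ of $r$, put
$$
\mathcal K_k[g]=\int_0^Xg(e^t)(X-t)^k\,dt .
$$
Integration by parts gives, for $M\ge1$,
$$
M\mathcal K_{M-1}[T]=\mathcal K_M[A]+T(1)X^M,\qquad
\mathcal K_{M+1}[rA']\le(M+1)\mathcal K_M[A]. \tag{4.0}
$$
Since $f$ is transcendental, $A(r)$ increases to infinity. Hence, for fixed $M$,
$$
X^{M+1}=o\big(\mathcal K_M[A]\big)\qquad(X\to\infty). \tag{4.1}
$$
The theorems follow from one averaged inequality.

**Proposition 3.** *For each $\varepsilon>0$ there is a positive integer $M$ such that, for all sufficiently large $X$ and all $|\omega|=1$,*
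$$
\mathcal K_M[J_\omega]\le(2+\varepsilon)\,\mathcal K_M[A].
$$

Assume this for the moment. The average of $|\operatorname{Re}\omega w|$ over $|\omega|=1$ is $2|w|/\pi$, so $J$ is at most $\pi/2$ times the average of $J_\omega$. Let $(g,\kappa)$ stand for either $(J,\pi)$ or $(J_\omega,2)$. In both cases, for large $X$,
$$
\mathcal K_M[g]\le(\kappa+2\varepsilon)\,\mathcal K_M[A]. \tag{4.2}
$$

Suppose $g(r)\ge cA(r)$ for all large $r$. Then $\mathcal K_M[g]\ge c\,\mathcal K_M[A]-O(X^M)$, and (4.1) and (4.2) give $c\le\kappa+2\varepsilon$.

Suppose instead that $g(r)\ge cT(r)$ for all large $r$, with $c>0$. Put $Q(X)=\mathcal K_M[T]$. By (4.0), $Q'(X)=M\mathcal K_{M-1}[T]\ge\mathcal K_M[A]$. So (4.1) and (4.2) give
$$
cQ(X)\le\mathcal K_M[g]+O(X^M)\le(\kappa+3\varepsilon)\,Q'(X)
$$
for large $X$. It follows that $\log Q(X)\ge cX/(\kappa+3\varepsilon)-O(1)$. Since $Q(X)\le X^{M+1}T(e^X)$, we conclude that $c\le(\kappa+3\varepsilon)\lambda$.

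Letting $\varepsilon\to0$ proves Theorem 2. Together with the first example in Section 3, it also proves Theorem 1.

We prove Proposition 3 by means of three lemmas. The first compares two admissible systems.

**Lemma 4.** *If $(u_j;\mu)$ and $(\tilde u_j;\tilde\mu)$ are admissible in the same domain, then*
$$
\Delta\sum_{j=0}^q\min(u_j,\tilde u_j)\le\mu+\tilde\mu .
$$

*Proof.* The statement is local, so we may choose a subharmonic function $v$ with $\Delta v=\mu$. By AS2 and AS3, the functions $v-u_j$ and $2v-U$ agree almost everywhere with subharmonic functions $v_j$ and $k$. Subharmonic functions which agree almost everywhere are identical. Therefore the relations
$$
v=\max(v_i,v_j)\quad(i\ne j),\qquad k+(q-1)v=\sum_{j=0}^qv_j \tag{4.3}
$$
hold at every point. Define $\tilde v,\tilde v_j,\tilde k$ in the same way, and put
$$
H_j=\max(v_j+\tilde v,\;v+\tilde v_j),\qquad H=\min_jH_j .
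$$
Each $H_j$ is subharmonic and at most $v+\tilde v$, and $H$ is upper semicontinuous. By AS1,
$$
H=v+\tilde v-\sum_j\min(u_j,\tilde u_j)\quad\text{almost everywhere},
$$
so we must show that $H$ is subharmonic. It suffices to find, at each $z_0$ with $H(z_0)>-\infty$, arbitrarily small circles on which the sub-mean-value inequality holds. At such a point $v$ and $\tilde v$ are finite.

Suppose first that $v_j(z_0)<c<v(z_0)$ for some $j$ and $c$. Then $v_j<c$ near $z_0$, while by (c) we have $v\ge c$ on arbitrarily small circles. On these circles and at their center, (4.3) forces $v_i=v$ for every $i\neq j$. There $H_i=v+\tilde v$ for $i\ne j$, and so $H=H_j$. Since $H_j$ is subharmonic, the required inequality holds. The case $\tilde v_j(z_0)<\tilde v(z_0)$ is symmetric.

In the remaining case, $v_j(z_0)=v(z_0)$ and $\tilde v_j(z_0)=\tilde v(z_0)$ for all $j$. Wherever $v$ and $\tilde v$ are finite, (4.3) gives
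$$
v+\tilde v-H=\max_j\min(v-v_j,\tilde v-\tilde v_j)
\le\frac12\sum_j\big((v-v_j)+(\tilde v-\tilde v_j)\big)
=v+\tilde v-\frac{k+\tilde k}2 .
$$
So $H\ge(k+\tilde k)/2$ almost everywhere on every circle, with equality at $z_0$. The function $(k+\tilde k)/2$ is subharmonic, and the sub-mean-value inequality follows again. ∎

The sharp constant comes from the next lemma. Estimating a gradient by comparing mirror-image points is the idea of reflection coupling [LR], [C]. Applying the maximum principle to an auxiliary integral is in the spirit of Baernstein's star function [B].

**Lemma 5.** *Let $(u_j;\mu)$ be admissible in $\mathbb C$, and suppose that $\mu$ and all the $u_j$ have compact support. Then for $|\omega|=1$,*
$$
\sum_{j=0}^q\int|\partial_\omega u_j|\,e^{-x}\,d^2z\le2\int e^{-x}\,d\mu .
$$

*Proof.* Put $a=\int Ue^{-x}d^2z$ and $b=\int e^{-x}d\mu$. Define the correlation function
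$$
\Phi(z_1,z_2)=\int\sum_{j=0}^q\min\big(u_j(z+z_1),\,u_j(z+z_2)\big)\,e^{-x}\,d^2z .
$$
It is continuous and nonnegative. With $x_l=\operatorname{Re}z_l$, we have $\Phi(z_1,z_1)=ae^{x_1}$, and the identity $|s-t|=s+t-2\min(s,t)$ gives
$$
\sum_j\int|u_j(z+z_1)-u_j(z+z_2)|\,e^{-x}d^2z=a(e^{x_1}+e^{x_2})-2\Phi(z_1,z_2). \tag{4.4}
$$

For $\zeta=\xi+i\eta$ in the strip $|\xi|<\pi/2$, take
$$
z_1=\log(1+\sin\zeta),\qquad z_2=\log(1-\sin\bar\zeta),
$$
with principal logarithms. The sine maps this strip conformally onto the plane slit along $(-\infty,-1]$ and $[1,\infty)$. Hence $z_1$ is conformal, $z_2$ is anticonformal, and both are injective. They coincide when $\xi=0$, and
$$
e^{x_1}=\cosh\eta+\sin\xi,\qquad e^{x_2}=\cosh\eta-\sin\xi. \tag{4.5}
$$
We claim that
$$
G(\zeta)=b(e^{x_1}+e^{x_2})-\Phi(z_1,z_2)=2b\cosh\eta-\Phi(z_1,z_2)
$$
is subharmonic in the strip.

Let $\phi\ge0$ be a test function there, and define $\phi_l$ by $\phi_l(z_l(\zeta))=\phi(\zeta)$, extended by zero. For fixed $z$, apply Lemma 4 to the pullbacks of $(u_j;\mu)$ under the maps $\zeta\mapsto z+z_1(\zeta)$ and $\zeta\mapsto z+z_2(\zeta)$. This gives
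$$
\int\sum_j\min\big(u_j(z+z_1),u_j(z+z_2)\big)\,\Delta\phi\,d^2\zeta
\le\sum_{l=1}^2\int\phi_l(w-z)\,d\mu(w).
$$
Multiply by $e^{-x}$ and integrate over $z$. Using $\Delta e^{x}=e^{x}$ and conformal invariance, we obtain
$$
\int\Phi(z_1,z_2)\,\Delta\phi\,d^2\zeta
\le b\sum_l\int\phi_l\,e^{x}\,d^2z
=b\sum_l\int e^{x}\Delta\phi_l\,d^2z
=b\int(e^{x_1}+e^{x_2})\,\Delta\phi\,d^2\zeta .
$$
This proves the claim.

Now $G=(2b-a)\cosh\eta$ on the line $\xi=0$, and $G\le2b\cosh\eta$ everywhere. We deduce that
$$
G(\zeta)\le\cosh\eta\,\big((2b-a)\cos\xi+2b\sin\xi\big),\qquad0<\xi<\frac\pi2. \tag{4.6}
$$
Indeed, the right side is harmonic. The difference between the left and right sides has nonpositive upper limits on both edges, and is bounded above by a multiple of $\cosh\eta$. To get (4.6), subtract from this difference the positive harmonic function $\delta\cosh\frac{3\eta}2\cos\frac32(\xi-\frac\pi4)$, apply the maximum principle, and let $\delta\to0$.

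Fix $\eta$ and let $\xi\to0^+$. By (4.6),
$$
\Phi(z_1,z_2)\ge(a-2b\xi)\cosh\eta+O(\xi^2).
$$
So by (4.5), the left side of (4.4) is at most $4b\xi\cosh\eta+O(\xi^2)$. On the other hand,
$$
z_1-z_2=2\xi\omega+O(\xi^2),\qquad\text{where}\quad\omega=\frac{\cosh\eta}{1+i\sinh\eta},
$$
and $e^{x_2}\to\cosh\eta$. Since $u_j\in W^{1,1}$, the left side of (4.4), divided by $2\xi$, tends to
$$
\cosh\eta\sum_j\int|\partial_\omega u_j|\,e^{-x}d^2z .
$$
This proves the inequality for this $\omega$. As $\eta$ runs over the real line, $\omega$ covers the open right half of the unit circle. The other directions follow by continuity and by replacing $\omega$ with $-\omega$. ∎

We next transfer Lemma 5 to meromorphic functions. Let $B_L=\{|z|<L\}$. Fix $\psi_0\in C_c^\infty(B_1)$ with $\psi_0\ge0$ and $\int\psi_0\,d^2z=1$, and put $\psi(z)=\psi_0(z/L)$. For an admissible system in $B_{2L}$, or for the data (2.0), write
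$$
S=\int_{B_{2L}}e^{-x}\,(d\mu+U\,d^2z).
$$

**Lemma 6.** *There is a constant $C_0$, independent of $L$, with the following property. For each $L\ge2$ there is a constant $C_L$ such that every nonconstant $F$ meromorphic near $\overline{B_{2L}}$ satisfies*
$$
\int\psi\,\max_j\left|\operatorname{Re}\frac{\omega F'}{F-a_j}\right|e^{-x}\,d^2z
\le2\int\psi e^{-x}\,d\mu+\frac{C_0}L\,S+C_L
$$
*for all $|\omega|=1$. The constants may depend on $a_1,\dots,a_q$.*

*Proof.* First let $(u_j;\mu)$ be admissible in $B_{2L}$, and put
$$
E=2|\nabla\psi|\sum_j|\nabla u_j|+|\Delta\psi|\,U .
$$
By the product rule, $(\psi u_j;\ \psi\mu+E\,d^2z)$ is a compactly supported admissible system in $\mathbb C$. Lemma 5 gives
$$
\sum_j\int\psi|\partial_\omega u_j|\,e^{-x}d^2z
\le2\int\psi e^{-x}d\mu+\int\big(2E+|\nabla\psi|U\big)e^{-x}d^2z .
$$
Multiplying (2.2) by $e^{-\operatorname{Re}w}$ and integrating over $|w|<L+\frac12$ shows that $\int_{B_L}|\nabla u_j|e^{-x}d^2z=O(S)$, with an absolute constant. Since $|\nabla\psi|+|\Delta\psi|=O(1/L)$, we get
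$$
\sum_j\int\psi|\partial_\omega u_j|\,e^{-x}d^2z\le2\int\psi e^{-x}d\mu+\frac{C'}L\,S, \tag{4.7}
$$
where $C'$ depends only on $q$ and $\psi_0$.

Take $C_0=C'+1$, and suppose that for some $L$ no constant $C_L$ works. Then for each $n$ there are $F_n$ and $\omega_n$ which violate the asserted inequality with $C_L=nC_0/L$. Let $S_n$ be the value of $S$ for $F_n$, and put $N_n=S_n+n$.

Along a subsequence, (2.3) holds and $\omega_n\to\omega$. The limit system has $S\le1$, by lower semicontinuity. Divide the violated inequality by $N_n$, use (2.1), and pass to the limit. The result is
$$
\int\psi\,\max_j|\partial_\omega(u_0-u_j)|\,e^{-x}d^2z\ge2\int\psi e^{-x}d\mu+\frac{C_0}L .
$$
The left side is at most the left side of (4.7). This is a contradiction, because $C_0>C'$. ∎

*Proof of Proposition 3.* Let $L\ge2$, and let $M\ge6L$ be an integer. We apply Lemma 6 to the functions
$$
F(z)=f\big(e^{X+i\theta+\sigma(z-M)}\big),\qquad 0\le\theta<2\pi,\quad0<\sigma<\frac X{M-2L},
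$$
and average over $\theta$ and $\sigma$.

Fix $z\in B_{2L}$, and put $s=\sigma(M-x)$ and $r=e^{X-s}$. The averages over $\theta$ of
$$
U(z),\qquad\max_j\left|\operatorname{Re}\frac{\omega F'(z)}{F(z)-a_j}\right|,\qquad2F^{\#}(z)^2
$$
are, respectively,
$$
m(r),\qquad\sigma J_\omega(r),\qquad\sigma^2rA'(r). \tag{4.8}
$$
Here $m(r)$ is the mean of $\sum_{j=0}^q\log(1/[f,a_j])$ on the circle of radius $r$. By the first fundamental theorem,
$$
m(r)\le(q+1)T(r)+O(1)\qquad(r\ge1). \tag{4.9}
$$

Each expression in (4.8) has the form $\sigma^kg(r)$, with $k=0,1,2$ in turn. Integrate it against $M^{M+1}\sigma^{M-1}d\sigma$ and substitute $s$ for $\sigma$. This gives
$$
M^{1-k}\Big(1-\frac xM\Big)^{-M-k}\int_0^{s_x}g(e^{X-s})\,s^{M+k-1}ds,
\qquad s_x=\frac{M-x}{M-2L}\,X\in[X,2X].
$$
The part of the integral with $s\le X$ is $\mathcal K_{M+k-1}[g]$. The remaining part is $O(X^{M+1})$, uniformly in $z$ and $\omega$, because
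$$
\int_{-X}^0m(e^t)\,dt=O(X^2),\qquad\int_{-X}^0J(e^t)\,dt=O(X),\qquad\int_{-X}^0e^tA'(e^t)\,dt\le A(1).
$$
The constant $C_L$ contributes $O(X^M)$. Here and below, implied constants may depend on $f$, the $a_j$, $L$ and $M$. Lemma 6 therefore yields
$$
\alpha_1\mathcal K_M[J_\omega]
\le\Big(2\alpha_2+\frac{C_0\beta_2}L\Big)\frac{\mathcal K_{M+1}[rA']}M
+\frac{C_0\beta_0}L\,M\mathcal K_{M-1}[m]+O(X^{M+1}),
$$
where
$$
\alpha_k=\int\psi\,e^{-x}\Big(1-\frac xM\Big)^{-M-k}d^2z,\qquad
\beta_k=\int_{B_{2L}}e^{-x}\Big(1-\frac xM\Big)^{-M-k}d^2z .
$$
By (4.0), (4.1) and (4.9), it follows that $\mathcal K_M[J_\omega]\le(\gamma+o(1))\,\mathcal K_M[A]$ as $X\to\infty$, uniformly in $\omega$, with
$$
\gamma=\frac1{\alpha_1}\left\{\Big(2\alpha_2+\frac{C_0\beta_2}L\Big)\frac{M+1}M+\frac{(q+1)C_0\beta_0}L\right\}.
$$
For fixed $L$ and $M\to\infty$, we have $\alpha_k\to L^2$ and $\beta_k\to4\pi L^2$. Hence
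$$
\gamma\to2+\frac{4\pi(q+2)C_0}L .
$$
Choosing first $L$ and then $M$ large enough, we make $\gamma<2+\varepsilon$. Proposition 3 is established, and with it both theorems. ∎

## 5. Scope of the method

Theorem 1 determines the best absolute constant in Fuchs's inequality, and the exact value of $C(\lambda)$ at every integer. For nonintegral $\lambda>1$ it locates $C(\lambda)$ only within the interval (3.0), of length $\pi$. The proof works in the variable $\log z$, and Lemma 5 makes no use of periodicity in $\arg z$. An exact answer for nonintegral order would have to take that periodicity into account. We do not know whether the Lindelöf functions are extremal.

Proposition 3 bounds weighted averages over $r$. This produces good radii, but we have not obtained a sharp estimate for their logarithmic density. The argument is also tied to first moments, since both (4.4) and Lemma 4 rest on the relation between $|s-t|$ and $\min(s,t)$. It says nothing about the best constants for $L^p$ means with $p>1$.
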